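# Deciding Isomorphism of Prefix-Recognizable Graphs via Invariant Families of Decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that isomorphism of prefix-recognizable graphs is decidable. These are the countable graphs that monadic second-order logic can define in the infinite binary tree. Decidability was known for those of finite tree width, and for linear orders and join-trees. We attach to each graph an isomorphism invariant family of candidate decompositions. This family can be described inside every presentation of the graph, and one of its members reduces the graph to a colored tree.

The test also applies when only one graph is prefix-recognizable and the other is defined in a labeled tree with a decidable theory.

## 1 Introduction

For infinite graphs given by finite descriptions, the first question about the isomorphism problem is whether it is decidable at all. In this paper we consider the prefix-recognizable graphs of Caucal [11]. Their vertices form a regular language, and each edge relation is a finite union of relations $\{(uw,vw) \mid u\in L_1, v\in L_2, w\in L_3\}$ with $L_1,L_2,L_3$ regular.

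Up to isomorphism, these are the graphs definable by monadic second-order (MSO) formulas in the infinite binary tree. They are also the VR-equational graphs, that is, the values of regular infinite clique-width terms [2]. They include the configuration graphs of pushdown automata and dense structures such as $(\mathbb Q,<)$. Their MSO theories are decidable. To our knowledge, the decidability of their isomorphism problem has remained open (see the surveys [1, 4]).

*Related work.* Courcelle [13] proved decidability for HR-equational graphs, which have finite tree width. Thomas [26] proved it for regular words, and Courcelle [14] for regular join-trees. Blumensath [3] characterized each prefix-recognizable graph by a sentence of guarded second-order logic with cardinality quantifiers. That logic is undecidable on these graphs, so this gives an algorithm only for finite tree width. Nearby problems are undecidable, among them isomorphism of automatic structures [17] and bisimilarity of prefix-recognizable graphs [16].

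For finite graphs, MSO-definable decompositions were constructed for bounded tree width [6], for bounded linear clique-width [5], and recently by Siebertz for bounded clique-width [25]. The tree of a finite laminar family is definable as well [8, 9]. We do not use these results and claim nothing new about finite graphs. Our decompositions may contain dense chains and descending chains without a least member.

*Our results.* Graphs may be directed and may carry finitely many vertex and edge colors.

**Theorem 1.** *Isomorphism of prefix-recognizable graphs is decidable.*

We prove a stronger statement, in which the second graph need not be prefix-recognizable.

**Theorem 2.** *Given a prefix-recognizable graph $G$ and MSO formulas that define a graph in each labeled binary tree, one can compute an MSO sentence that holds in exactly those labeled trees in which the defined graph is isomorphic to $G$.*

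The approach comes from the work of Otachi and Schweitzer on width parameters of finite graphs [19]. They observed that an isomorphism test does not need a canonical decomposition. It suffices to have a small, isomorphism invariant supply of potential bags that captures some decomposition, and a generic procedure then does the rest. Here the generic procedure is Rabin's decision procedure instead of the Weisfeiler-Lehman algorithm. The size bound is replaced by a coding lemma: the pieces of a candidate decomposition can be named by nodes of any tree that presents the graph, with boundedly many names per node.

The main work is to show that the family contains a useful decomposition. This part borrows unbreakability from [15], titanic sets from [23, 18], and the peeling of sequential separations from matroid theory [21].

## 2 Preliminaries

A *graph* is a countable structure over a fixed finite signature of unary and binary relations. Two sets *overlap* if they intersect and neither contains the other. A family is *laminar* if no two members overlap.

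*Logic.* Let $\mathbb T$ be $\{0,1\}^*$ with its two successor relations, and let $T_t=t\{0,1\}^*$. The *top* of a nonempty set of words is their longest common prefix. Finiteness is MSO-definable in $\mathbb T$, so we allow a finiteness predicate in all formulas.

A *presentation* of a structure consists of MSO formulas defining its universe and relations in $\mathbb T$. In a *labeled presentation* the formulas may also use finitely many fixed subsets of $\mathbb T$. A presentation of a prefix-recognizable graph can be computed from its regular languages [11, 2]. By recoding words, a presentation may use boundedly many copies of $\mathbb T$. It can also be made *prefix-free*, meaning that no element is a prefix of another.

**Theorem 3** (Rabin [22]). *The MSO theory of $\mathbb T$ is decidable. If an MSO formula is satisfied in $\mathbb T$ by some tuple of sets, then it is satisfied by regular sets, and these are MSO-definable.*

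We use two standard consequences of the composition theorem [24].

- **(C1)** Fix a formula $\psi(X)$ of quantifier rank $m$ and values for its other parameters. The *type at $t$* of $X\subseteq T_t$ records whether $t\in X$, and the rank-$m$ theories of $T_{t0}$ and $T_{t1}$ expanded by $X$ and the parameters. There are boundedly many types, and each is definable. If $\psi(X)$ holds and $X'$ has the same type, then $\psi$ still holds after the part of $X$ in $T_{t0}$, or in $T_{t1}$, is replaced by that of $X'$.
- **(C2)** Given finitely many formulas without parameters, $\mathbb T$ splits into finitely many regular classes with the following property. For $t,t'$ in one class, the translation $tw\mapsto t'w$ preserves these formulas on arguments inside $T_t$.

*Cuts.* Let $V$ be the vertex set. The *order* $\kappa(X)$ of $X\subseteq V$ is the sum, over the adjacency matrices $A$ of the binary relations, of the ranks of $A[X,V\setminus X]$ and $A[V\setminus X,X]$ over $\mathrm{GF}(2)$. For fixed $j$, the condition $\kappa(X)\le j$ is first-order in $X$. We have $\kappa(X)=\kappa(V\setminus X)$ and

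$$\kappa(X)+\kappa(Y)\ \ge\ \kappa(X\cap Y)+\kappa(X\cup Y),\qquad \kappa(X)+\kappa(Y)\ \ge\ \kappa(X\setminus Y)+\kappa(Y\setminus X).$$

For finite graphs this is the submodularity of matrix rank (see [20]). It extends to our graphs because $\kappa$ is the supremum of its values in finite induced subgraphs.

For the same reason, $\kappa(X)\le j$ whenever each finite set of vertices admits a set of order at most $j$ that agrees with $X$ on it. We call this *passing to the limit*. It applies in particular to unions and intersections of chains.

The *width* of a prefix-free presentation is the largest order of a set $V\cap T_t$. It is finite by the composition theorem and computable by Theorem 3. It also bounds the orders of single vertices.

A partition of $V$ is *$s$-flat* if every union of parts has order at most $s$.

**Lemma 4.** *Every $s$-flat partition admits a vertex coloring such that the relations between two vertices in distinct parts depend only on their colors. The number of colors is bounded by a computable function of $s$.*

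*Proof.* We treat one matrix $A$ and take the product of the resulting colorings. Choose a union of parts $X$ that maximizes the rank of $A[X,V\setminus X]$, and an invertible submatrix $A[S,S']$ of that rank. Call the at most $2s$ parts meeting $S\cup S'$ exceptional.

Let $u,v$ lie in distinct parts that are not exceptional. Move the part of $u$ into $X$ and that of $v$ out of $X$. By maximality, $A[u,v]=A[u,S']\,A[S,S']^{-1}A[S,v]$.

Color each vertex $v$ by $A[v,S']$ and $A[S,v]$. For each exceptional part $B$, also record whether $v\in B$, and which of at most $2^s$ patterns of relations $v$ has to the other side of the cut $B$. ∎

*Decompositions.* Two subsets of a set $U$ *cross* if they overlap and their union is not $U$. A *decomposition* of $U$, where $|U|\ge3$, is a family of nonempty proper subsets that is closed under complements, contains all singletons, and has no crossing pair. When specifying one, we omit singletons and complements.

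Fix distinct $x,y,z\in U$. Members containing at most one of these three are nested or disjoint. The unions of maximal chains of such members therefore partition $U$, and we call this partition a *torso*. Every member or its complement lies inside a part. Hence any three elements from distinct parts give the same torso.

In particular, each torso can be described with $z$ equal to a chosen *root* $r$. The part containing $r$ is then the *outside*. Its complement is the intersection of the members that contain $x,y$ and avoid $r$, and is called a *node*. The other parts are the *directions* of that node. Two distinct nodes are disjoint, or one lies inside a direction of the other.

A torso is itself a set, whose elements are its parts. If we choose a decomposition of each torso and add the corresponding unions of parts to the original family, we obtain a *refinement*. By the last observation on nodes, it is again a decomposition, and its torsos are those of the chosen decompositions.

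For a decomposition $\mathcal L$ of $V$, we also regard $V$ as a node, with directions $\{r\}$ and $V\setminus\{r\}$. Let $\mathcal N(\mathcal L,r)$ consist of all nodes, directions and singletons. This family is countable and laminar. Each direction belongs to a unique node, which is its immediate successor under inclusion. Any two disjoint members have a least upper bound, which is a node.

## 3 Invariant families of decompositions and the binary tree

Fix $k\geq1$. A *rule* is an MSO formula $\psi(X,\bar Z)$ that speaks about the parts of a torso, using predicates for finiteness and for $\kappa(\bigcup X)\le j$ with $j\le k$.

To *apply* a rule to a decomposition, we treat each torso independently. We either leave it unchanged, or choose values $\bar Z$ for which $\psi$ defines a decomposition of the torso and refine accordingly. An *outcome* of a finite sequence of rules is a decomposition obtained by applying them in turn, starting from the decomposition whose only torso is the partition into singletons.

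Rules do not refer to a presentation, so the family of outcomes is isomorphism invariant. We show that every presentation can nevertheless describe this family.

**Lemma 5.** *Suppose that a formula with parameters defines a decomposition $\mathcal L$ of a graph with a labeled presentation, and let $r$ be a vertex. There is a definable partial map from $\mathbb T\times\{1,\dots,M\}$ onto $\mathcal N(\mathcal L,r)$. The number $M$ and the formulas for the map are computable and do not depend on the labels, the parameter values or $r$.*

*Proof.* The family $\mathcal N=\mathcal N(\mathcal L,r)$ is definable, and we take types with respect to its formula.

Disjoint members $X,X'$ with the same top $t$ have different types at $t$. Otherwise neither contains $t$, so both meet $T_{t0}$ and $T_{t1}$. By (C1), the set $(X'\cap T_{t0})\cup(X\cap T_{t1})$ is then a member, and it overlaps $X$.

We now name each member by a word and a bounded amount of definable information.

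1. A singleton is named by its vertex.
2. Consider directions whose top differs from the top of their node. Two of them with the same top are disjoint, since $D\subsetneq D'$ would place the node of $D$ between $D$ and $D'$. Each is named by its top and its type.
3. A node with a direction as in 2 is named through that direction.
4. Let $\nu$ be a node all of whose directions have the same top $t$ as $\nu$. Name it by $t$ and the set of types of those members with top $t$ that lie in $\nu$. Given two such nodes, one has a direction disjoint from the other. The type of that direction distinguishes the two sets of types.
5. A direction with the same top as its node is named through the node and its own type. ∎

A member may have several names. A subfamily of $\mathcal N$ is described by $M$ subsets of $\mathbb T$, and it is finite exactly when finite subsets describe it. So MSO over $\mathbb T$ can simulate MSO over $(\mathcal N,\subseteq)$.

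**Lemma 6.** *From a sequence of rules and the formulas of a labeled presentation, one can compute formulas $\epsilon(\bar P)$ and $\delta(X,\bar P)$ such that the outcomes are exactly the families defined by $\delta$ with parameters satisfying $\epsilon$.*

*Proof.* We use induction on the number of rules. Choose a root as a parameter. The values of one rule parameter in all torsos together amount to a family of directions and a family of nodes. The latter records in which torsos the outside is selected. By Lemma 5, finitely many subsets of $\mathbb T$ describe these families.

Within one torso, quantification over sets of parts is quantification over their unions. A set of parts is finite exactly when some finite vertex set meets all its parts. Hence both the refinement and the condition that it is a decomposition are definable. ∎

## 4 Decompositions with flat torsos

In this section we show that the invariant family captures a useful decomposition.

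**Theorem 7.** *From $k$ one can compute $s\ge k$ and a sequence of rules with the following property. Every graph that has at least three vertices and a prefix-free presentation of width at most $k$ has an outcome in which all torsos are $s$-flat.*

Fix such a graph and presentation. A set $A$ of finite order is *titanic* if, whenever $A=A_1\cup A_2\cup A_3$, some $A_i$ has $\kappa(A_i)\ge\kappa(A)$. A set $Y$ *holds* $A$ if $\kappa(A\cap Y)\ge\kappa(A)$. Among any three sets covering $V$, one holds a given titanic set.

A torso is *titanic* if all its parts are titanic and have order at most $k$. It is *$(q,\ell)$-unbreakable* if every union of parts of order less than $\ell$ has at most $q$ parts on one of its two sides.

**Lemma 8.** *Let $U$ be a titanic torso.*

1. *Let $Y\subseteq V$. Assign each part to $Y$ or to $V\setminus Y$, in such a way that this set holds it. Then the union of the parts assigned to $Y$ has order at most $\kappa(Y)$.*
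2. *If $U$ is $(q,\ell)$-unbreakable, then every union of parts of order at most $\ell$ with more than $3q$ parts on each side is titanic.*
3. *If $U$ is $(q,k+1)$-unbreakable, then it has at most $8q+4$ parts.*

*Proof.* (Part 1.) If $Y$ holds $B$, then $\kappa(Y\cup B)\le\kappa(Y)$. If $V\setminus Y$ holds $B$, then $\kappa(Y\setminus B)\le\kappa(Y)$. Move the parts one at a time and pass to the limit.

(Part 2.) Suppose that such a union $X$ equals $A_1\cup A_2\cup A_3$, where each $A_i$ has order less than $\ell$. By Part 1, the parts of $X$ held by $A_i$ have a union of order less than $\ell$. These three unions cover $X$, so one of them has more than $q$ parts. This contradicts unbreakability.

(Part 3.) At most $2q+1$ parts have order $0$. Suppose that $S$ is a set of $6q+4$ parts of positive order. Call a vertex set *poor* if it holds at most $2q+1$ members of $S$. Sets with at most one vertex are poor, and three poor sets cannot cover $V$.

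If $\kappa(Y)\le k$, then $Y$ or its complement is poor. Otherwise we could assign $q+1$ parts to each side, and Part 1 would contradict unbreakability.

Write $C_t=V\cap T_t$, and suppose that $V\setminus C_t$ is poor, as it is for the empty word. Then $t$ is not a vertex, and one of $C_{t0},C_{t1}$ is not poor. That set has a poor complement. We thus obtain an infinite branch along which the sets $V\setminus C_t$ are poor and increase to $V$. By passing to the limit, they eventually hold every member of $S$, a contradiction. ∎

**Lemma 9.** *For $0\le\ell\le k$ and $q\ge1$, one can compute $q'$, $s'$ and five rules that can refine any titanic $(q,\ell)$-unbreakable torso so that each resulting torso is either $s'$-flat, or titanic and $(q',\ell+1)$-unbreakable.*

We prove this through several lemmas. Let $U$ be the given torso, and call its parts *elements*. A set of elements is *heavy* if it has more than $q$ elements. It is *big* if it has more than $3q$, and *small* otherwise. Until the end of the proof, *flat* means $s'$-flat with $s'=(9q+2)k$.

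If no set of order at most $\ell$ has two big sides, then $U$ is already $(3q,\ell+1)$-unbreakable. Otherwise the first rule adds one such set $W$. We treat its two sides in the same way, so consider the torso formed by the elements of $W$ and the root $U\setminus W$.

All sets below are subsets of $W$. Such a set is *low* if its order is at most $\ell$. Heavy sets have order at least $\ell$. For low sets $X$ and $Y$, the two inequalities for $\kappa$ therefore give:

- **(U1)** If $X\cap Y$ is heavy, then $X\cup Y$ is low.
- **(U2)** If $X\cup Y$ is heavy, then $X\cap Y$ is low.
- **(U3)** If $Y\setminus X$ is heavy, then $X\setminus Y$ is low.

A big low set $O$ is *open* if there is no nonempty small $P\subseteq O$ for which $O\setminus P$ is low. By (U2),

$$\text{if $O$ is open, $X$ is low and $O\setminus X$ is small, then $O\subseteq X$.}\tag{1}$$

If two open sets $O,O'$ overlap, then both differences are big by (1) and low by (U3). Since $O$ is open, $O\cap O'$ is then big as well.

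The second rule adds all *strong* sets, by which we mean the open sets that overlap no open set. They form a laminar family. Its small nodes have flat torsos.

**Lemma 10.** *Let $\nu$ be a big node of this family.*

1. *The set $\nu$ is low. Each direction is a single element or a big low union of open sets.*
2. *Let $\Gamma$ consist of the open proper subsets of $\nu$ that lie in no direction. If $\Gamma$ is nonempty, then it has at least two members and is connected under overlapping. Its members are unions of directions.*

*Proof.* Part 1 follows by passing to the limit. An overlap is witnessed by three elements, so nodes and directions overlap no open set.

Consider the components of the overlap graph on the open sets. By connectivity, a set that overlaps no member of a component and properly contains one member properly contains them all. We call this observation $(*)$.

The union $Z$ of a component is low by (U1) and passing to the limit. It is open by (1). It is also strong. Indeed, an open set overlapping $Z$ is not in the component, so it properly contains any member that it meets, and then it contains $Z$ by $(*)$.

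Now take the component of some $O\in\Gamma$. Its union lies in $\nu$ by $(*)$. The union is strong and meets two directions, so it equals $\nu$. The component therefore has at least two members. None of them is $\nu$ or a direction, and by $(*)$ none lies properly inside a direction. So they belong to $\Gamma$ and are unions of directions.

If two different components arose in this way, a member of one would properly contain a member of the other. By $(*)$ it would contain $\nu$, which is impossible. ∎

Fix a big node $\nu$. Call its directions *atoms*, and call unions of atoms *$\nu$-sets*. Sizes still count elements. A big low $\nu$-set is *thin* if each of its open subsets lies in an atom. The *torso of* a $\nu$-set consists of its atoms and its complement.

Let $X$ be a big low $\nu$-set. A *lattice on $X$* is a family $\mathcal D$ of low $\nu$-subsets of $X$ that contains $\emptyset$ and $X$ and is closed under finite unions and intersections. For atoms, write $x\preceq y$ if every member containing $y$ contains $x$. The equivalence classes of this preorder are the *blocks*, and the blocks are partially ordered.

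On any finite set of atoms, a down-set of this order agrees with a finite union of finite intersections of members. So all down-sets are low. If $\mathcal D$ is closed under arbitrary unions and intersections, the down-sets are exactly its members.

**Lemma 11.** *The torso of $X$ has a decomposition, definable from $\mathcal D$ with $2q+2$ set parameters, in which every torso is flat or has one of the following forms.*

1. *Its parts are a big down-set $D$, the atoms of a block $B$, and the outside, where $D\cup B$ is a down-set.*
2. *It is the torso of a big low set, which is either a block or the union of a block and a small down-set.*

*Proof.* We construct total preorders on the blocks that are compatible with $\preceq$. After $j$ steps, each class with more than one block will have an antichain of $j$ blocks, all incomparable with the entire class. We start with a single class.

In each step, choose a maximal chain $C$ in every class. One set parameter describes all these chains. Within a class, compare blocks $x$ first by $\{c\in C\mid c\preceq x\}$ under inclusion, and then by $\{c\in C\mid x\preceq c\}$ under reverse inclusion. This is compatible with $\preceq$, and the members of $C$ become classes on their own. By maximality, every other new class is incomparable with some $c\in C$. This block extends the antichain.

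Stop after $2q+2$ steps, and let $Y$ be a class with several blocks. We claim that every union of its blocks is low. Split its antichain into two heavy sets $A_1,A_2$. The set $Y\cup A_1\cup A_2$ is convex, so the blocks outside it that lie below one of its members form a down-set $D_0$.

For a block $b$ of $Y$, let $I$ consist of the blocks of $Y$ strictly below $b$. Both $D_0\cup I\cup b\cup A_1$ and $D_0\cup I\cup A_2$ are down-sets, so $b\cup A_1$ is low by (U3). By (U1) and passing to the limit, $J\cup A_1$ is low for every nonempty union $J$ of blocks of $Y$. The same holds for $J\cup A_2$, and (U2) proves the claim.

For a class $Y$, let $D_Y$ be the union of the earlier classes. Take the sets $D_Y$ and $D_Y\cup Y$ for all classes, together with the blocks of all classes that have several blocks. There is one exception. If a class is a single block $B$, with $D_B$ small and $D_B\cup B$ big, we omit the sets contained in $D_B$.

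The nodes are among the sets $D_Y\cup Y$ and the added blocks. Small nodes have flat torsos. If $Y$ has several blocks, then the directions of $D_Y\cup Y$ are these blocks and $D_Y$, so its torso is $2\ell$-flat. All remaining torsos have one of the two stated forms. ∎

**Lemma 12.** *One rule can refine the torso of any thin set $X$ into flat torsos.*

*Proof.* Put $X_0=X$. If $X_\alpha$ is big and is not an atom, then it is not open. In that case, remove a nonempty small set so that the remainder $X_{\alpha+1}$ is low. By (1), the removed set meets no big atom, so $X_{\alpha+1}$ is a $\nu$-set. Take intersections at limit ordinals. At some countable ordinal $\beta$ we first reach a small set or an atom.

We define sets $K$ and $E$.

- If $X_\beta$ is a big atom, let $K=X_\beta$ and $E=\emptyset$.
- If $X_\beta$ is small and $\beta=\alpha+1$, let $K=X_\alpha$ and $E=\emptyset$.
- If $X_\beta$ is small and $\beta$ is a limit, let $K=\emptyset$. Let $E$ contain one removed element from each step in an $\omega$-sequence cofinal in $\beta$.

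Let $\mathcal D$ consist of $\emptyset$ and the low $\nu$-subsets of $X$ that contain $K$ and all but finitely many elements of $E$. Any two nonempty members have a heavy intersection, so $\mathcal D$ is a lattice. It is definable from $K$ and $E$.

Every big $X_\alpha$ belongs to $\mathcal D$. Hence each block has at most $6q$ atoms. In Lemma 11, the torsos of the two listed forms then have at most $9q+2$ parts, each of order at most $k$. They are flat as well. ∎

A *block torso* has as its parts a big low $\nu$-set $D$, the atoms of a set $B$, and the outside of the low set $D\cup B$. We require that no low $\nu$-set lies strictly between $D$ and $D\cup B$, and that every big low $\nu$-subset of $B$ is thin.

**Lemma 13.** *The torso of $\nu$ is $(3q,\ell+1)$-unbreakable, or one rule can refine it into flat torsos, torsos of thin sets, and block torsos.*

*Proof.* For a big low $\nu$-set $K$, let $[K]$ be the family of low $\nu$-sets containing $K$. It is closed under arbitrary unions and intersections of nonempty subfamilies.

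Suppose first that $\Gamma$ is empty. Then all big low proper $\nu$-subsets of $\nu$ are thin. If there is none, the torso is unbreakable as stated. Otherwise choose one, say $K$, and apply Lemma 11 to $[K]\cup\{\emptyset\}$. Form 1 gives block torsos. Form 2 gives thin sets, since the only small down-set is empty and no block equals $\nu$.

Now suppose that $\Gamma$ is nonempty. Choose overlapping $O,O'\in\Gamma$, and put $K=O\setminus O'$ and $K'=O'\setminus O$. These are disjoint big low $\nu$-sets.

*Claim. If $B$ is a block of $[K]\cup\{\emptyset\}$ other than $K$, then $Y\setminus B$ is big for all $Y\in\Gamma$. The same holds with $K'$ in place of $K$.*

The set $O\setminus B$ contains $K$ and is big. If the claim fails, connectivity gives overlapping $Y,Y'\in\Gamma$ with $Y\setminus B$ small and $Y'\setminus B$ big. Both $Y\cap Y'$ and $Y\setminus Y'$ are big, so both meet $B$. Thus $Y'$ contains some but not all of $B$.

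Let $D\cup B$ be the least member of $[K]$ containing $B$, where $D\cap B=\emptyset$. Then $D\in[K]$. If $Y'\cap D$ is heavy, then $D\cup Y'\in[K]$ by (U1). Otherwise $Y'\setminus(D\cup B)$ and $D\setminus Y'$ are heavy, and (U3) followed by (U1) gives $D\cup(B\setminus Y')\in[K]$. In both cases a member of $[K]$ splits $B$. This contradiction proves the claim.

Apply Lemma 11 to

$$\mathcal D=[K]\cup\{X\cap K\mid X\in[K']\}.$$

Its members are low by (U2), it contains $\emptyset=K'\cap K$, and it is closed under arbitrary unions and intersections. Each of its blocks lies in a block covered by the claim. So a set that exceeds a block by only a small set contains no member of $\Gamma$, and in particular is not $\nu$. If it is a big low $\nu$-set, it is therefore thin. This settles form 2, and the thinness condition in form 1.

It remains to consider, in form 1, a low $\nu$-set $X$ with $D\subseteq X\subseteq D\cup B$. If $K\subseteq D$, then $X\in[K]$. Otherwise $D\cup B\subseteq K$ and $D=X_0\cap K$ for some $X_0\in[K']$. Then $X\cup X_0\in[K']$ by (U1), and its intersection with $K$ is $X$. In either case $X\in\mathcal D$, so $X$ is $D$ or $D\cup B$. ∎

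**Lemma 14.** *For a computable constant $c$, one rule can refine any block torso into torsos of thin sets and one $(3q+c,\ell+1)$-unbreakable torso.*

*Proof.* By passing to the limit and Zorn's lemma, each big low $\nu$-subset of $B$ lies in a maximal one. Let $Z,Z'$ be distinct maximal ones. Their union is not low, so $\kappa(Z\cap Z')<\ell$ and $|Z\cap Z'|\le q$. In particular $Z'\setminus Z$ is heavy. By (U3), removing any collection of other maximal sets from $Z$ leaves a low set. Let $Z^\circ$ be the result of removing them all.

We show that $|Z\setminus Z^\circ|$ is bounded by a computable constant $c$. If this set is large enough, the sunflower lemma gives a sunflower $P_0,\dots,P_m$ among the sets $Z\cap Z'$, with $m$ as large as we wish. We may assume that the petals $A_1,\dots,A_m$ of $P_1,\dots,P_m$ are nonempty.

Every union of these petals is a difference of two low sets, namely $Z\setminus P_0$ and $Z\setminus(P_0\cup\bigcup_{i\in I}P_i)$ for the corresponding index set $I$. So the petals, together with the rest of $V$, form a $2\ell$-flat partition. Color it by Lemma 4. If $m$ is large enough, then $q+2$ petals use the same set of colors.

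Let $A_i$ be one of these petals, and let $A$ be the union of the other $q+1$. Towards the complement of $A_i\cup A$, every row and column of a vertex in $A$ repeats one of a vertex in $A_i$. Hence $\kappa(A_i\cup A)\le\kappa(A_i)$. Submodularity gives

$$\kappa(P_i\cup A)\le\kappa(P_i)+\kappa(A_i\cup A)-\kappa(A_i)\le\kappa(P_i)<\ell .$$

This is impossible because $P_i\cup A$ is heavy. So the bound $c$ exists.

The rule adds those sets $Z^\circ$ that are big. They are pairwise disjoint and thin. In the remaining torso, consider a low union of parts that avoids the outside. If it contains $D$, it is $D$ or $D\cup B$, and one side is a single part. Otherwise it is small or lies in some maximal $Z$. It then has at most $3q+c$ parts, because the other added sets are disjoint from $Z$. ∎

*Proof of Lemma 9.* After the first two rules, apply Lemmas 13, 14 and 12, in this order. In the torsos to which they are applied, each part is a single element or a big set. So the size conditions are expressible once a parameter marks the big parts. Further parameters mark the outside and, in a block torso, the part $D$.

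Every torso that is not flat at the end is $(3q+c,\ell+1)$-unbreakable. Its parts are elements of $U$, big low sets, or complements of big low sets. They have order at most $k$, and they are titanic by Lemma 8(2). ∎

*Proof of Theorem 7.* The partition into singletons is titanic and vacuously $(1,0)$-unbreakable. Apply Lemma 9 for $\ell=0,\dots,k$, leaving flat torsos unchanged. By Lemma 8(3), each remaining torso has a bounded number of parts, all of order at most $k$. It is therefore $s$-flat for a computable $s$. ∎

## 5 A reduction from graphs to colored join-trees

A *join-tree* is a countable partial order with a greatest element, in which the elements above any given one form a chain and any two elements have a least upper bound. The family $\mathcal N(\mathcal L,r)$ is a join-tree under inclusion. Its minimal elements correspond to the vertices.

In a finite decomposition, one recovers the edges by relabeling from child to parent. This does not work along a dense chain, so we follow representatives of neighborhood classes instead. Similar devices appear in [6, 12].

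**Lemma 15.** *From $s$ one can compute a finite palette and MSO formulas $\Delta$ with the following property. Suppose that all torsos of a decomposition $\mathcal L$ of $G$ are $s$-flat, and that single vertices have order at most $s$. Then $\mathcal N(\mathcal L,r)$ has a coloring in which $\Delta$ defines $G$ on the minimal elements.*

*Proof.* Enumerate the vertices in order type at most $\omega$. For $X\in\mathcal N(\mathcal L,r)$, call two vertices of $X$ equivalent if they have the same relations to all vertices outside $X$. There are at most $2^s$ classes. Let $\rho_X(v)$ be the first vertex in the class of $v$, and call $v$ *active at $X$* if $\rho_X(v)=v$. As $X$ grows, $\rho_X(v)$ can only move to earlier vertices.

The members at which $v$ is active thus form an initial segment of the chain above $\{v\}$. Give each vertex one of $2^s$ *indices*, so that vertices active at a common member get different indices. For finitely many vertices, this amounts to coloring upward paths in the finite tree of their least upper bounds, with at most $2^s$ paths through each point. That can be done greedily from the top, and compactness gives the general case.

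At each member, record the indices of its active vertices. At each direction, also record which of these indices *survive*, meaning that their vertex is still active at the node of the direction. We claim that a vertex $v\in X$ with index $i$ is active at $X$ if and only if $i$ is recorded at $X$ and survives at every direction $D$ with $v\in D\subsetneq X$.

The condition is clearly necessary. Conversely, suppose that it holds and that the vertex with index $i$ active at $X$ is $u\ne v$. Let $\nu$ be the least upper bound of $u$ and $v$, and let $D$ be its direction containing $v$. Then both $u$ and a vertex of $D$ with index $i$ are active at $\nu$, a contradiction. So activity is definable.

Suppose that $v$ is inactive at some member containing it. Let $n(v)$ be the latest value of $\rho_X(v)$ other than $v$. This value is taken on a nonempty initial segment of the chain of members at which $v$ is inactive. No other vertex with the same index is active on such a segment. Recording the index of $n(v)$ at $\{v\}$ therefore makes $n$ definable.

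Wherever $v$ is inactive, it is equivalent to the earlier vertex $n(v)$. So $\rho_X(v)$ is the first vertex in the sequence $v,n(v),n(n(v)),\dots$ that is active at $X$. This is MSO-definable.

Finally, apply Lemma 4 at each node. Record at the node how the colors determine the relations. Record at each direction the colors of its active vertices, listed by index. If $x$ and $y$ lie in distinct directions $D$ and $D'$ of a node, they are related exactly as $\rho_D(x)$ and $\rho_{D'}(y)$ are, and this can be read from the records. Unary relations and loops are recorded at the singletons. ∎

## 6 Applications to the isomorphism problem

A *regular word* is the labeled linear order formed by the leaves of an ordered tree that has bounded degree and only finitely many subtrees up to isomorphism.

**Theorem 16** (Thomas [26]). *From a finite description of a regular word, one can compute an MSO sentence that characterizes it up to isomorphism among countable labeled linear orders.*

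The next lemma is known [7]. We include the short proof.

**Lemma 17.** *A linear order with finitely many labels that has a presentation is a regular word.*

*Proof.* Take a prefix-free presentation. Call two elements of $T_t$ equivalent at $t$ if they compare in the same way with every element outside $T_t$. There are boundedly many classes, and each is an interval. If $t$ is not an element, each class at $t$ is a union of classes at $t0$ and $t1$. The pairs consisting of a word and a class at that word thus form an ordered tree whose leaves spell the given order. By (C2), this tree has finitely many subtrees up to isomorphism. ∎

We extend this to colored join-trees, following Courcelle's method of cutting a join-tree into lines [14].

**Lemma 18.** *There is a computably enumerable set $\Phi$ of MSO sentences such that:*

1. *any two colored join-trees satisfying the same sentence of $\Phi$ are isomorphic;*
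2. *every colored join-tree with a presentation satisfies some sentence of $\Phi$.*

*Proof.* A *structuring* is a partition into convex chains, called *lines*, with two properties. Every line other than the *main* line, which contains the greatest element, has a least strict upper bound, called its *parent*. From every line, finitely many parent steps lead to the main line.

Structurings exist: enumerate the elements, and at each step take the unused elements at or above the current one. A structuring is described by the set $Z$ of elements in lines of even depth. Two elements are on the same line exactly when they are comparable and membership in $Z$ is constant on the closed interval between them. MSO can express that a set describes a structuring.

A *scheme* consists of:

- a finite set $\Theta$ of line types, one of which is initial;
- a finite alphabet, in which each letter $a$ has a color and a function $\mu_a\colon\Theta\to\mathbb N\cup\{\infty\}$;
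- a regular word $w_\theta$ over this alphabet for each $\theta\in\Theta$.

The sentence of a scheme asserts that there are a structuring, a type for each line and a letter for each element, subject to the following conditions. The main line has the initial type. Each line of type $\theta$ spells $w_\theta$. Each element with letter $a$ has the color of $a$ and is the parent of exactly $\mu_a(\theta)$ lines of type $\theta$, for every $\theta$.

This sentence is computable by Theorem 16. Let $\Phi$ be the set of all such sentences. For Part 1, match the main lines of two models, then match the lines attached to corresponding elements according to their types, and continue by depth.

For Part 2, Theorem 3 lets us choose a structuring whose set $Z$ is regular. For a line $\lambda$, let $X_\lambda$ be the union of $\lambda$ and all lines descending from it. For an element $p$, let $Y_p$ consist of $p$ and the sets $X_\lambda$ of the lines with parent $p$. These sets form a definable family $\mathcal F$, and each element lies in only finitely many of its members.

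Only finitely many members have a given top $t$. Indeed, only finitely many contain $t$. Among the others, fix $X$ and consider all $X'$ of the same type at $t$. By (C1), the sets $(X\cap T_{t0})\cup(X'\cap T_{t1})$ are members, and they all contain a fixed element of $X\cap T_{t0}$. So there are finitely many possibilities for $X'\cap T_{t1}$, and symmetrically for $X'\cap T_{t0}$.

By (C2), the sets $X_\lambda$ and $Y_p$ are therefore translates of finitely many sets, by translations that preserve the order, the colors and $Z$. It is definable which case occurs for a given member. This depends only on the regular class of its top and on finitely many membership tests that distinguish the candidates for that class.

Let $\Theta$ consist of the isomorphism types of the sets $X_\lambda$, and let the letters be the isomorphism types of the sets $Y_p$, in both cases with order, colors and $Z$. Both sets are finite, and the letter of an element is definable. A letter determines a color and a function $\mu_a$. A line type determines the word on its line up to isomorphism. That word has a presentation, so it is regular by Lemma 17. The join-tree satisfies the sentence of this scheme. ∎

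We can now assemble the isomorphism test.

*Proof of Theorem 2.* If $G$ has fewer than three vertices, a first-order sentence suffices. Otherwise compute a prefix-free presentation of $G$ and a bound $k\ge1$ on its width. Compute the rules and the number $s$ of Theorem 7, and the palette and formulas $\Delta$ of Lemma 15.

A *certificate* of a graph $F$ is a colored join-tree $\mathcal N(\mathcal L,r)$ in which $\Delta$ defines $F$, where $\mathcal L$ is an outcome of the rules on $F$ and $r$ is a vertex. Certificates have the following properties.

1. Isomorphic graphs have the same certificates up to isomorphism, because the family of outcomes is invariant.
2. Graphs with isomorphic certificates are isomorphic, because $\Delta$ recovers the graph.
3. Given a sentence $\varphi$ and the formulas of a labeled presentation of $F$, one can compute an MSO sentence about the labeled tree stating that $F$ has a certificate satisfying $\varphi$. This follows from Lemmas 5 and 6.

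By Theorem 7 and Lemma 15, $G$ has a certificate. It is described by subsets of $\mathbb T$: the parameters of the outcome, the root, the coloring, and a choice of exactly one name from Lemma 5 for each member. The requirements on these sets are MSO-expressible, so by Theorem 3 they can be met by regular sets. Hence some certificate of $G$ has a presentation. By Lemma 18, it satisfies a sentence of $\Phi$.

Enumerate $\Phi$. For each sentence, use property 3 and Theorem 3 to test whether $G$ has a certificate satisfying it. This search ends with some $\varphi\in\Phi$.

Let $H$ be the graph defined in a labeled tree by the given formulas. If $H\cong G$, then $H$ has a certificate satisfying $\varphi$ by property 1. Conversely, such a certificate is isomorphic to one of $G$ by Lemma 18, so $H\cong G$ by property 2. Property 3 provides the required sentence. ∎

*Proof of Theorem 1.* Apply Theorem 2 to the first graph and a presentation of the second. Decide the resulting sentence by Theorem 3. ∎

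The second graph enters the test only through one MSO query to its tree.

**Corollary 19.** *Fix a labeled binary tree with a decidable MSO theory. It is decidable whether a given prefix-recognizable graph is isomorphic to a given graph presented in that tree.*

In particular, the second graph may come from any level of the Caucal hierarchy, since those graphs are definable in deterministic trees with decidable theories [10].

## 7 Conclusion

An invariant family of candidate decompositions suffices to decide isomorphism of prefix-recognizable graphs. The choices made within the family never have to be canonical. It is enough that every presentation of the graph can express all of them.

The algorithm uses Rabin's theorem inside a search over schemes, and we claim no useful bound on its running time. The proof also relies on the submodularity of matrix rank, so it does not cover relations of arity greater than two. Finally, Lemma 18 needs one of the two graphs to be prefix-recognizable. We leave open the case in which both lie on higher levels of the Caucal hierarchy.
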